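\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The Minimum Number of Longest Paths at an Endpoint is $k!$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
A detour of a graph is a longest path. Let $d(k,n)$ be the least number of detours ending at $v$, taken over all connected $n$-vertex graphs of minimum degree $k$ and all vertices $v$ at which some detour ends. Zhan asked for the value of $d(k,n)$, and suggested that it does not depend on $n$ when $n$ is large. We prove, for every $k\ge3$, that $d(k,n)=k!$ for all sufficiently large $n$. We also show that this equality requires $n$ to be at least exponential in $k$.
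\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{detour} of a graph is a longest path; the name goes back to Kapoor, Kronk, and Lick~\cite{KKL}. For $3\le k\le n-2$, let $d(k,n)$ be the largest integer $p$ with the following property: in every connected graph of order $n$ and minimum degree $k$, each endpoint of a detour is an endpoint of at least $p$ detours. In February 2026, Zhan (see~\cite[Problem 5]{LQZ}) posed the problem of determining $d(k,n)$, and suggested that it may be independent of $n$ for large $n$.

Earlier work concerns the total number of detours. Zhan~\cite{Zhan} showed that a connected graph with minimum degree at least $2$ and order at least $4$ has at least four detours. Liu, Qiao, and Zhan~\cite{LQZ} proved that for minimum degree $3$ and each order $n\ge18$ the minimum is $36$. They conjectured that for minimum degree $k$ and $n\ge k^2+2k+3$ it is $(k!)^2$; we do not address that conjecture here. For cycles, Thomassen~\cite{Tbip} proved that a bipartite Hamiltonian graph of minimum degree $k$ has at least $2^{1-k}k!$ Hamilton cycles.

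The obvious graphs with few detours have a copy of $K_{k+1}$ at each end of a long path, with further cliques hanging from the path to keep the degrees large. They give $d(k,n)\le (k-1)!\,k!$ for large $n$. The true value is much smaller. Our main result answers Zhan's question for all large $n$ and confirms his suggestion.

\begin{theorem}\label{main}
Let $k\ge3$ and $n\ge k+2$.
\begin{itemize}
\item[(i)] We always have $d(k,n)\ge k!$.
\item[(ii)] If $n\ge 2^k(k!)^2$, then $d(k,n)=k!$.
\item[(iii)] If $n\le(4/3)^{(k-3)/2}$, then $d(k,n)>k!$.
\end{itemize}
\end{theorem}

We do not determine $d(k,n)$ for all of the finitely many smaller $n$, but part (iii) shows that no polynomial threshold suffices in (ii). The problem list in~\cite{LQZ} also introduces $q(k,n)$, the minimum number of detours in a Hamiltonian graph of order $n$ and minimum degree $k$. We find its order of growth.

\begin{cor}\label{ham}
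For every $k\ge 3$ there is a constant $C_k$ such that $k!\,n/2\le q(k,n)\le C_kn$ for all sufficiently large $n$.
\end{cor}

The proof of Theorem~\ref{main} has the following steps.

\begin{itemize}
\item Fix a vertex $v$ and expose a longest path from $v$ one vertex at a time. At each step, P\'osa rotations give two upper bounds on the number of paths that end at a given vertex. Adding up the resulting inequalities yields $k!$ paths (Section~\ref{counting}).
\item Construct a graph with a unique Hamilton $x$--$y$ path, in which every vertex of small degree is adjacent to $x$ or $y$ (Section~\ref{unique}).
\item Replace the vertices of small degree by graphs built earlier. Each Hamilton $x$--$y$ path meets each of these graphs in a single subpath, which we can contract. Repeating this raises the minimum degree to $k$ and keeps the path unique.
\item Attach this graph to a path that ends in a copy of $K_{k+1}$ (Section~\ref{proof}).
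\end{itemize}

The summation in the first step is the chain rule for entropy, written as a count. Schrijver~\cite{Sch} and Radhakrishnan~\cite{Rad} used arguments of this type to bound permanents from above; here we obtain a lower bound. The graph in the second step is modeled on the auxiliary graph that Du and Zhan~\cite{DZ} used to disprove a conjecture on longest $x$--$y$ paths. From them we take the idea of joining successive pieces of a path alternately to its two ends, so that each piece can be visited only once. Substitutions that preserve a unique Hamilton cycle also appear in the work of Brinkmann and De Pauw~\cite{BDP}. The uniquely Hamiltonian graphs of Entringer and Swart~\cite{ES} and of Fleischner~\cite{Fle} could replace our construction when $k=3$ and $k=4$, respectively. We need every $k$, so we give the construction in full.

\section{Preliminaries}\label{prelim}

A \emph{$v$-path} is a path with first vertex $v$. We order it from $v$ and call its last vertex its \emph{free end}. Let $P=v_0\dots v_m$ be a $v$-path, and suppose that $v_iv_m$ is an edge with $i\le m-2$. The \emph{rotation}~\cite{Posa} of $P$ with \emph{pivot} $v_i$ is the $v$-path
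\[
v_0\dots v_i\,v_mv_{m-1}\dots v_{i+1}.
\]
It has the same vertex set as $P$, and rotating it with the same pivot returns $P$. If $P$ is a longest $v$-path, then so is each of its rotations, and every neighbor of its free end lies on $P$.

We use two elementary facts. First, for $c\ge0$ the function $t\mapsto t\log(1+c/t)$ is nondecreasing on $t>0$, and it is strictly increasing if $c>0$. Indeed, its derivative is $\log(1+u)-u/(1+u)$, where $u=c/t$. Second, every integer that is at least $k(k-1)$ is a nonnegative integer combination of $k$ and $k+1$.

The next lemma is needed only for Theorem~\ref{main}(iii). It is a version for paths of a theorem of Bondy and Jackson~\cite{BJ}. We follow their method, which combines a random choice with the parity arguments of Thomason~\cite{Tho} and Thomassen~\cite{Tchord}.

\begin{lemma}\label{second}
Let $k\ge3$, and let $H$ be a graph in which every vertex other than $y$ has degree at least $k$. Let $P$ be a longest $y$-path, with free end $v\ne y$. If $|V(H)|\le(4/3)^{(k-3)/2}$, then another longest $y$-path has free end $v$.
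\end{lemma}

\begin{proof}
Write $P=v_0\dots v_m$. Let $S$ be the set of free ends of $P$ and of the paths obtained from it by sequences of rotations. Mark each vertex of $P$ independently with probability $1/2$. Let $X$ consist of the vertices $v_i$ with $i<m$ such that $v_i$ is marked and $v_{i+1}$ is not. No two vertices of $X$ are consecutive on $P$, and $v\notin X$.

Each $s\in S$ is joined by edges outside $P$ to at least $k-3$ vertices $v_i$ with $i<m$. At least half of these have indices of the same parity, and such vertices lie in $X$ independently, each with probability $1/4$. So the probability that no edge outside $P$ joins $s$ to $X$ is at most $(3/4)^{(k-3)/2}$. Since $|S|<|V(H)|$, we can fix $X$ so that every $s\in S$ has such an edge. Form $J$ from $P$ by adding one such edge for each $s\in S\setminus X$. The set $X$ is independent in $J$.

Let $\mathcal R$ consist of $P$ and all paths obtained from it by sequences of rotations in $J$ with pivots in $X$. By induction, each $Q\in\mathcal R$ has its free end $s$ in $S\setminus X$ and contains every edge of $J$ that avoids $X$. Hence every edge of $J$ at $s$ that is not in $Q$ has its other end in $X$. So $Q$ has exactly $\deg_J(s)-1$ rotations in $J$ with pivot in $X$. This number is $1$ if $s=v$ and is $2$ otherwise. These rotations define a graph on $\mathcal R$ in which $P$ has odd degree. Another path has odd degree as well, and its free end is $v$.
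\end{proof}

\section{Counting P\'osa Rotations}\label{counting}

Throughout this section, $v$ is a non-isolated vertex of a graph $G$, and $\cP$ is the set of longest $v$-paths. We write $x(P)$ for the free end of $P$.

\begin{defn}
A \emph{prefix} is a $v$-path $A$ that is a proper initial segment of some path in $\cP$. Let $\cP_A$ be the set of paths in $\cP$ that begin with $A$, and let $N(A):=|\cP_A|$. Let $y$ be the last vertex of $A$. For each neighbor $z$ of $y$ outside $A$, let
\begin{itemize}
\item $n(A,z)$ be the number of paths in $\cP_A$ in which $z$ immediately follows $y$;
\item $e(A,z)$ be the number of paths in $\cP_A$ with free end $z$; and
\item $r(A,z)$ be one more than the number of neighbors of $z$ outside $A$.
\end{itemize}
\end{defn}

\begin{lemma}\label{step}
Fix $A$ and $z$ as above, and abbreviate these four numbers to $N$, $n_z$, $e_z$, and $r_z$. Then
\begin{equation}\label{local}
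e_z\log r_z\le n_z\log(N/n_z),
\end{equation}
where the right side is $0$ if $n_z=0$. If $0<n_z<N$ and equality holds, then $e_z=n_z$ and $r_z=N/n_z$.
\end{lemma}

Informally, one rotation moves the free end $z$ to the position just after $y$, while many other rotations leave that position unchanged. So $e_z$ must be small when $n_z$ is close to $0$, and also when $n_z$ is close to $N$.

\begin{proof}
If $e_z=0$ or $r_z=1$, then the left side of~\eqref{local} is $0$. The inequality then holds, and it is strict when $0<n_z<N$. So assume that $e_z>0$ and $r_z\ge2$. Let $P\in\cP_A$ have free end $z$. The $r_z-1$ neighbors of $z$ outside $A$ all lie on $P$, so $z$ does not immediately follow $y$ on $P$.

The rotation of $P$ with pivot $y$ lies in $\cP_A$ and has $z$ immediately after $y$. Different paths $P$ have different rotations with this pivot. Thus
\begin{equation}\label{one}
e_z\le n_z.
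\end{equation}

Now let $w$ be a neighbor of $z$ outside $A$, and form $Q$ by reversing the part of $P$ after $w$. If $w$ is the predecessor of $z$, then $Q=P$; otherwise $Q$ is the rotation with pivot $w$. In both cases $Q\in\cP_A$, and the vertex after $y$ is the same on $Q$ as on $P$, so it is not $z$. The path $Q$ determines the pair $(P,w)$. Indeed, $w$ is the predecessor of $z$ on $Q$, and reversing the part of $Q$ after $w$ gives $P$. Thus
\begin{equation}\label{two}
(r_z-1)e_z\le N-n_z.
\end{equation}

By~\eqref{two}, then~\eqref{one} and the monotonicity noted in Section~\ref{prelim},
\[
e_z\log r_z\le e_z\log\Big(1+\frac{N-n_z}{e_z}\Big)\le n_z\log\Big(1+\frac{N-n_z}{n_z}\Big)=n_z\log\frac N{n_z}.
\]
If $n_z<N$, then equality in the second step forces $e_z=n_z$, and equality in the first step then gives $r_z=N/n_z$.
\end{proof}

\begin{theorem}\label{rooted}
We have
\[
|\cP|\log|\cP|\ \ge\ \sum_{P\in\cP}\log\big(\deg(x(P))!\big).
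\]
In particular, if every vertex other than $v$ has degree at least $k$, then $|\cP|\ge k!$.
\end{theorem}

\begin{proof}
We sum~\eqref{local} over all pairs $(A,z)$, and collect the contribution of each path $P=v_0\dots v_m$ of $\cP$. For $0\le i\le m$, let $N_i$ be the number of paths in $\cP$ that begin with $v_0\dots v_i$.

On the right, $P$ is counted by $n(A,z)$ exactly when $A=v_0\dots v_i$ and $z=v_{i+1}$ for some $i<m$. Its contribution is
\[
\sum_{i=0}^{m-1}\log(N_i/N_{i+1})=\log (N_0/N_m)=\log|\cP|.
\]
On the left, $P$ is counted by $e(A,z)$ exactly when $z=v_m$ and $A=v_0\dots v_i$ for some neighbor $v_i$ of $v_m$. All neighbors of $v_m$ lie on $P$. As $v_i$ runs through them in order, $r(A,v_m)$ takes the values $\deg(v_m),\dots,2,1$. So $P$ contributes $\log(\deg(v_m)!)$.
\end{proof}

The graph $K_{k+1}$ attains the bound $k!$. We next show that every case of equality ends in such a clique.

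\begin{lemma}[Equality]\label{equality}
Let $k\ge3$. Suppose that every vertex other than $v$ has degree at least $k$, and that $|\cP|=k!$. Then there are a prefix $A_0$, with last vertex $y$, and a set $S$ of $k$ vertices of degree $k$, such that $S\cup\{y\}$ is a clique and each path in $\cP$ consists of $A_0$ followed by an ordering of $S$.
\end{lemma}

\begin{proof}
By the proof of Theorem~\ref{rooted}, every free end has degree exactly $k$, and~\eqref{local} is always an equality. Call a prefix $A$ \emph{branching} if the paths in $\cP_A$ do not all have the same next vertex. For such an $A$, each possible next vertex $z$ satisfies $0<n_z<N$. Hence $e_z=n_z$ and $r_z=N/n_z>1$, by Lemma~\ref{step}. The numbers $n_z$ sum to $N$, so
\begin{equation}\label{branch}
\text{the possible next vertices after a branching prefix $A$ are exactly the free ends in $\cP_A$.}
\end{equation}

Fix $P\in\cP$. By~\eqref{branch}, each branching prefix of $P$ ends at a neighbor of $x(P)$. This neighbor is not the predecessor of $x(P)$, since $r_{x(P)}>1$. Conversely, each of the other $k-1$ neighbors of $x(P)$ is the pivot of a rotation, so the prefix ending there is branching. Thus $P$ has exactly $k-1$ branching prefixes. Let $A$ be the $j$th of them. It is also the $j$th branching prefix of every other path in $\cP_A$, so $r_z=k-j+1$ for each free end $z$ in $\cP_A$. Since $n_z=N/r_z$, exactly $k-j+1$ vertices can follow $A$.

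The first branching prefix $A_0$ is common to all paths in $\cP$. Let $y$ be its last vertex, and let $S$ be the set of all free ends. Then $|S|=k$, and $y$ is adjacent to every vertex of $S$. Let $s_1,\dots,s_{k-1}$ be the vertices that follow the branching prefixes of $P$, and let $s_k:=x(P)$. These are the $k$ elements of $S$. The $k-j+1$ choices for $s_j$ must be all of $S\setminus\{s_1,\dots,s_{j-1}\}$, so every ordering of $S$ arises from some path. Write
\[
P=A_0\,s_1\,W_1\,s_2\,W_2\cdots s_{k-1}\,W_{k-1}\,s_k,
\]
where each $W_j$ is a subpath, possibly empty, that avoids $S$. Since $k\ge3$, there is a second branching prefix, namely $A_0s_1W_1$, and it is determined by $s_1$. So we may write $V(W_1)=W(s_1)$.

The rotation with pivot $y$ shows that $V(W_{k-1})=W(s_k)$ for every $P\in\cP$. The rotation whose pivot is the predecessor of $s_{k-1}$ swaps $s_{k-1}$ with $s_k$ and keeps the same vertices between them. Hence $W(s_{k-1})=W(s_k)$. Any two elements of $S$ can come last, so all the sets $W(s)$ are equal. In particular $V(W_1)=V(W_{k-1})$. These two sets are disjoint because $k\ge3$, so they are empty.

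Therefore the second branching prefix ends at $s_1$, and $s_1$ is adjacent to all other vertices of $S$. As $s_1$ can be any element of $S$, the set $S\cup\{y\}$ is a clique. The vertices of $S$ have no other neighbors, so every $W_j$ is empty.
\end{proof}

\section{A Unique Hamilton Path}\label{unique}

In this section we construct, for each $k\ge3$, a graph of minimum degree $k$ with exactly one Hamilton path between two given vertices. We begin with the graph onto which we will contract.

\begin{defn}
For $m\ge2$, form $T_m$ from the path
\[
M=x\,a_0\,b_1\,a_1\,b_2\,a_2\cdots b_{2m}\,a_{2m}\,y
\]
by adding the following edges:
\begin{itemize}
\item $xb_i$ for each odd $i$, and $yb_i$ for each even $i$;
\item $a_ia_j$ whenever $0\le i<j\le 2m-1$ and $j-i$ is even; and
\item $a_0a_{2m}$.
\end{itemize}
\end{defn}

Note that $a_i$ and $a_j$ are nonadjacent whenever $j-i$ is odd. The vertices $b_1,\dots,b_{2m}$ and $a_{2m}$ have degree $3$, and every other vertex has degree at least $m+1$.

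\begin{lemma}\label{frame}
The path $M$ is the only Hamilton $x$--$y$ path of $T_m$.
\end{lemma}

\begin{proof}
Delete $x$ and $y$ from a Hamilton $x$--$y$ path, and call the result $R$. The first vertex of $R$ is $a_0$ or some $b_i$ with $i$ odd. Its last vertex is $a_{2m}$ or some $b_j$ with $j$ even. Each $b_\ell$ has degree $2$ in $T_m-\{x,y\}$. So $R$ uses both of these edges at $b_\ell$, unless $b_\ell$ is an end of $R$, in which case it uses one. There are $4m$ such edges in all, and $R$ has $4m$ edges. Hence the number of edges of the form $a_pa_q$ in $R$ equals the number of ends of $R$ among the $b_\ell$. If this number is $0$, then our path is $M$. We rule out the three other cases.

Suppose that the ends are $b_i$ and $a_{2m}$. If $R$ omits $a_{i-1}b_i$, then it contains the subpath of $M$ from $b_i$ to $a_{2m}$. This subpath joins the two ends of $R$ and misses $a_0$, which is impossible. So $R$ omits $b_ia_i$, and its one remaining edge must be $a_0a_i$. But $i$ is odd, so this is not an edge.

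Suppose that the ends are $a_0$ and $b_j$. If $R$ omits $b_ja_j$, then it contains the subpath of $M$ from $a_0$ to $b_j$, which misses $a_{2m}$. So $R$ omits $a_{j-1}b_j$, and its remaining edge must be $a_{j-1}a_{2m}$. But $j-1$ is odd, so this is not an edge.

Finally, suppose that the ends are $b_i$ and $b_j$. The only neighbors of $a_{2m}$ in $T_m-\{x,y\}$ are $b_{2m}$ and $a_0$, so $R$ contains $a_0a_{2m}$. Let $Z$ be the cycle $a_0b_1a_1\cdots b_{2m}a_{2m}a_0$. Then $R$ consists of one edge outside $Z$ and all edges of $Z$ except $b_ia_p$ and $b_ja_q$, for some $p\in\{i-1,i\}$ and $q\in\{j-1,j\}$. If $(p,q)$ is $(i-1,j)$ or $(i,j-1)$, then $R$ contains an arc of $Z$ that joins $b_i$ to $b_j$ and misses $a_p$, which is impossible. Otherwise $p-q=i-j$ is odd. The remaining edge of $R$ must then be $a_pa_q$, which is not an edge.
\end{proof}

\begin{defn}
A \emph{link} is a graph $\Gamma$ with terminals $s$ and $t$ that has exactly one Hamilton $s$--$t$ path. We allow $s=t$ only when $\Gamma$ has one vertex. The \emph{full degree} of a vertex is its degree after we attach one pendant edge at $s$ and one at $t$. In the one-vertex link, the full degree is $2$.
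\end{defn}

Let $\Gamma$ and $\Delta$ be links, and let $w\in V(\Delta)$. We obtain $T_m(\Gamma,\Delta,w)$ from $T_m$ as follows. Replace each $b_i$ by a copy of $\Gamma$, and replace $a_{2m}$ by $\Delta$. We call these $2m+1$ subgraphs \emph{pieces}.
\begin{itemize}
\item The edge of $M$ that enters a replaced vertex now enters its piece at $s$, and the edge of $M$ that leaves it now leaves the piece at $t$.
\item The edge $xb_i$ or $yb_i$ becomes a set of edges joining $x$ or $y$, respectively, to \emph{every} vertex of the $i$th copy of $\Gamma$.
\item The edge $a_0a_{2m}$ becomes the single edge $a_0w$.
\end{itemize}

\begin{lemma}[Contraction]\label{contract}
The graph $H:=T_m(\Gamma,\Delta,w)$ is a link with terminals $x$ and $y$. Its degrees are as follows.
\begin{itemize}
\item[(i)] The degree of a vertex in a copy of $\Gamma$ is one more than its full degree in $\Gamma$.
\item[(ii)] The degree of $w$ is one more than its full degree in $\Delta$. The degree of each other vertex of $\Delta$ equals its full degree in $\Delta$.
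\item[(iii)] Each vertex outside the pieces, including $x$ and $y$, has degree at least $m+1$.
\end{itemize}
\end{lemma}

\begin{proof}
The degrees can be read from the construction. The path $M$ lifts to a Hamilton $x$--$y$ path of $H$, by inserting the Hamilton $s$--$t$ path of each piece.

Conversely, let $Q$ be a Hamilton $x$--$y$ path of $H$, and consider a piece. Neither end of $Q$ lies in it, so $Q$ has a positive even number of edges with exactly one end in the piece. This number is at most $3$. For $\Delta$, there are only three such edges in $H$. For a copy of $\Gamma$, all but two such edges meet the same end of $Q$, and $Q$ uses only one edge there. So the number is $2$, and the vertices of the piece form a subpath of $Q$.

Contracting these subpaths turns $Q$ into a Hamilton $x$--$y$ path of $T_m$, which is $M$ by Lemma~\ref{frame}. Each edge of $M$ corresponds to just one edge of $H$. Hence $Q$ enters each piece at $s$ and leaves it at $t$. Since the pieces are links, $Q$ is the lift of $M$.
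\end{proof}

Each use of Lemma~\ref{contract} raises the degree of the chosen vertex $w$, and the degrees of the new vertices depend only on $m$ and $\Gamma$. This allows a double induction.

\begin{lemma}\label{gadget}
For every $k\ge3$ there is a graph $H_k$ with minimum degree $k$ and order $h_k\le2^{k-4}(k!)^2$, containing distinct vertices $x$ and $y$ that are joined by exactly one Hamilton path.
\end{lemma}

\begin{proof}
Let $H_2$ be the one-vertex link. Fix $k\ge3$, and suppose that $H_{k-1}$ is a link in which every full degree is at least $k-1$. Let $\Delta_2$ be a one-vertex link, with vertex $w$, and let
\[
\Delta_j:=T_{k-1}(H_{k-1},\Delta_{j-1},w)\qquad\text{for }3\le j\le k.
\]
By Lemma~\ref{contract} and induction on $j$, each of these graphs is a link in which $w$ has degree exactly $j$, the vertex $w$ is not a terminal, and all other vertices have degree at least $k$. We take $H_k:=\Delta_k$.

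Each of the $k-2$ steps adds $2(k-1)h_{k-1}+2k$ vertices, so
\[
h_k=2(k-1)(k-2)h_{k-1}+2k^2-4k+1.
\]
Let $B_k:=2^{k-4}(k!)^2$. Then $h_2=B_2=1$ and $B_k=2k^2B_{k-1}$. For $k\ge3$ we have $B_{k-1}\ge k/3$, so $2k^2-4k+1\le(6k-4)B_{k-1}$. Thus $h_{k-1}\le B_{k-1}$ implies $h_k\le B_k$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $v$ is an endpoint of a detour, then the detours with endpoint $v$ are exactly the longest $v$-paths. So (i) follows from Theorem~\ref{rooted}.

\medskip
\noindent\underline{Large Orders.} Let $n\ge2^k(k!)^2$, and take $H_k$, $x$, and $y$ from Lemma~\ref{gadget}. Since $k^2+k+2\le(k!)^2$, we have $n\ge h_k+k^2+k+2$. Hence $n-h_k-2(k+1)\ge k(k-1)$, and we can write
\[
n=h_k+i(k+1)+jk\qquad\text{with }i\ge2\text{ and }j\ge0.
\]
Add to $H_k$ new vertices $c_1,\dots,c_i$ and the path $yc_1\cdots c_i$. For each $\ell$, add a copy of $K_k$ and join all its vertices to $c_\ell$. Add $j$ more copies of $K_k$, and join all their vertices to $c_1$. The resulting graph $G$ is connected, with order $n$ and minimum degree $k$.

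The components of $G-\{c_1,\dots,c_i\}$ are $H_k$ and the copies of $K_k$. Each has only one neighbor outside itself, so a path that meets one of them has an end in it. A path therefore meets at most two of these components. Since $h_k>k$, every path has at most $h_k+i+k$ vertices.

An $x$-path has this many vertices exactly when it does the following. It first runs through all of $H_k$ from $x$ to $y$, then visits $c_1,\dots,c_i$, and then visits the $k$ vertices of the one clique at $c_i$. There is one choice for the first part and there are $k!$ choices for the last. So $x$ is an endpoint of exactly $k!$ detours. Together with (i), this proves (ii).

\medskip
\noindent\underline{Small Orders.} Suppose that $d(k,n)=k!$. Choose a connected graph $G$ of order $n$ and minimum degree $k$, with a vertex $v$ that is an endpoint of exactly $k!$ detours. Take $A_0$, $y$, and $S$ from Lemma~\ref{equality}, and let $H:=G-S$. The only neighbor of $S$ in $H$ is $y$. So $H$ is connected, and each vertex of $H$ other than $y$ has degree at least $k$ in $H$.

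Every $y$-path of $H$ extends through $S$ to a path of $G$ with $k$ more vertices. Since $A_0$ followed by $S$ is a detour, the reverse of $A_0$ is a longest $y$-path of $H$. As $H$ has $n-k\ge2$ vertices, it follows that $v\ne y$. Moreover, no other longest $y$-path of $H$ has free end $v$, since every detour from $v$ begins with $A_0$. Lemma~\ref{second} now gives $n>|V(H)|>(4/3)^{(k-3)/2}$. Together with (i), this proves (iii).
\end{proof}

The proof of (ii) needs only $n\ge h_k+k^2+k+2$. Since $h_3=11$ and $h_4=149$, we get $d(3,n)=6$ for $n\ge25$ and $d(4,n)=24$ for $n\ge171$.

\begin{proof}[Proof of Corollary~\ref{ham}]
In a Hamiltonian graph, every vertex is an endpoint of a detour. Each detour has two endpoints, so Theorem~\ref{main}(i) gives $q(k,n)\ge k!\,n/2$.

For large $n$, write $n=th_k+s$ with $t\ge2$ and $k+1\le s\le k+h_k$. Take $t$ copies of $H_k$ and one copy of $K_s$, in which we name two vertices $x$ and $y$. Arrange these $t+1$ parts cyclically, and join the vertex $y$ of each part to the vertex $x$ of the next. This graph is Hamiltonian. It has minimum degree exactly $k$, since the vertex $w$ of $H_k$ is not a terminal.

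A Hamilton path omits at most one of the joining edges. If it omits one, then its ends lie in the two parts that meet this edge. If it omits none, then by parity both of its ends lie in the same part. This gives $2(t+1)$ possibilities. In each, the path is determined on every copy of $H_k$ that contains neither end. The remaining parts have at most $2h_k+s$ vertices in total, so the number of ways to complete the path is bounded in terms of $k$. Thus the graph has at most $C_kn$ detours.
\end{proof}

\subsection*{Statement on AI Use}

This manuscript, including its proofs, was written by Claude, an AI system. No step relies on a computer calculation, and the proofs have not been formally verified.

\end{document}
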